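# The parabolic Dirichlet problem in almost convex time-varying domains: solvability for $p>1+C\varepsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the $L^p$ Dirichlet problem for $L=\partial_t-\operatorname{div}(A\nabla)-b\cdot\nabla$ in time-varying domains that need not be flat and need not be given by graphs. The main hypothesis is a Carleson condition, of norm $\varepsilon^2$, on the mean oscillation of $A$, the drift, and the distance of the domain from convex sets. Solvability holds for $p>1+C\varepsilon$, and the linear dependence on $\varepsilon$ is optimal.

## 1. Introduction

Let $\Omega\subset\mathbb R^n\times\mathbb R$ be open, with $n\ge2$ and $\Sigma=\partial\Omega\neq\emptyset$. Put $d=n+1$. Points $x,y,z\in\mathbb R^{n+1}$ have spatial parts $X,Y,Z$. We use the parabolic norm $\|(X,t)\|=\max(|X|,|t|^{1/2})$, with open balls $W(z,r)$. We write $\Delta(z,r)=\Sigma\cap W(z,r)$, $\delta$ for the distance to $\Sigma$, and $B(Z,r)$ for spatial balls. Sets and functions on $\mathbb R^n$ are regarded as independent of time. The matrix $A$ is real and need not be symmetric.

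Let $N$ be the nontangential maximal operator with any fixed aperture. The $L^p$ Dirichlet problem is *solvable* if $\|Nv\|_p\le C\|f\|_p$ whenever $v$ solves $Lv=0$ with continuous data $f$ vanishing at infinity.

### Known results

Dindoš, Dyer and Hwang [DDH], extending [DH], treat domains with uniformly bounded time slices that are locally given by $\mathrm{Lip}(1,1/2)$ graphs $\psi$. On small parabolic cubes $J\times I$ they require
$$
\frac1{|J||I|}\int_{J\times I}|\nabla\psi-(\nabla\psi)_{J\times I}|\le\eta,\qquad
\frac1{|J||I|}\int_J\int_I\int_I\frac{|\psi(x',t)-\psi(x',s)|^2}{|t-s|^2}\le\eta^2. \tag{1.1}
$$
They also assume one of the following, where $\|\mu\|$ is the Carleson norm on small scales.

- **(C1)** $d\mu=(\delta^{-1}(\operatorname{osc}A)^2+\delta\sup|b|^2)\,dX\,dt$ is a Carleson measure. The oscillation and supremum are over the ball of radius $\delta/2$.
- **(C2)** $d\mu=(\delta|\nabla A|^2+\delta^3|\partial_tA|^2+\delta|b|^2)\,dX\,dt$ is a Carleson measure, and $\delta|\nabla A|+\delta^2|\partial_tA|+\delta|b|\le\|\mu\|^{1/2}$.

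Their theorem gives $L^p$ solvability, for each $p>1$, when $\max(\eta,\|\mu\|)$ is below an unspecified threshold depending on $p$. It remains the reference result for small Carleson norms; see [DLP2]. Large norms give solvability for some $p$ [HL, DPP2]. All $p>1$ are known for block-form matrices in a half-space [DLP1]. For the heat equation in vanishing chord-arc domains, the logarithm of the Poisson kernel is in VMO [HLN].

More is known for elliptic equations.

- The small-norm theorem [DPP1] extends to an averaged oscillation condition and to chord-arc domains with small constant [DLM2].
- In the half-space, [BES] bounds the BMO norm of the logarithm of the Poisson kernel by the fourth root of the Carleson norm. In our notation this corresponds to $p>1+C\varepsilon^{1/2}$.
- Feneuil, Li and Zhuge [FLZ] removed flatness for the Laplacian, treating small bi-Lipschitz deformations of convex graph domains. They mention variable coefficients and non-graph domains as possible extensions.

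### The new result

Fix $C_0\ge1$ and $0<R_0\le\infty$. Our background assumptions are as follows.

**(S)** We have $|A|\le C_0$ and $A\xi\cdot\xi\ge|\xi|^2/C_0$. There is a Borel measure $\sigma$ on $\Sigma$ such that, for $z\in\Sigma$ and $r<R_0$,
$$C_0^{-1}r^d\le\sigma(\Delta(z,r))\le C_0r^d,\qquad |\Omega\cap W(z,r)|\ge C_0^{-1}r^{n+2}.$$
If $R_0<\infty$, the time slices $\Omega_t$ have uniformly bounded inradii and $b$ is bounded on $\{\delta\ge R_0\}$.

Let $A_{z,r}$ be the mean of $A$ over $\Omega\cap W(z,r)$, and set
$$
\alpha(z,r)^2=\frac1{r^{n+2}}\int_{\Omega\cap W(z,r)}\big(|A-A_{z,r}|^2+\delta^2|b|^2\big),\qquad
\kappa(z,r)=\min_{K\subset\mathbb R^n\text{ convex}}\frac{|(\Omega\triangle K)\cap W(z,r)|}{r^{n+2}}.
$$
The smallness assumptions, for all $z\in\Sigma$ and $r<R_0$, are:

**(H1)** $\Omega\cap W(z,r)\subset\{\nu\cdot(X-Z)>-\varepsilon r\}$ for some unit vector $\nu$. Also $\delta|b|\le\varepsilon$ on $\{\delta<R_0\}$.

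**(H2)** $\displaystyle\int_0^r\!\!\int_{\Delta(z,r)}(\alpha^2+\kappa^2)(y,s)\,d\sigma(y)\,\frac{ds}s\le\varepsilon^2r^d$.

Define $\mathcal Mf(x)=\sup_{r>0}\sigma(\Delta(x,5r))^{-1}\int_{\Delta(x,r)}|f|\,d\sigma$. By Vitali's lemma, $\mathcal M$ is bounded on $L^p(\sigma)$ for $p>1$.

**Theorem 1.** *There are $\varepsilon_0,C_1>0$, depending only on $n$ and $C_0$, with the following property. Assume (S), (H1) and (H2) with $0<\varepsilon\le\varepsilon_0$, and put $p_0=1+C_1\varepsilon$. For every bounded continuous $f$ on $\Sigma$ there is a unique bounded solution $v\in C(\overline\Omega)$ of $Lv=0$ with $v|_\Sigma=f$, and*
$$Nv\le C\,(\mathcal M|f|^{p_0})^{1/p_0}\quad\text{on }\Sigma. \tag{1.2}$$
*In particular, the $L^p$ Dirichlet problem is solvable for $1+C_1\varepsilon<p\le\infty$.*

Here $C$ depends on $n$, $C_0$ and the aperture. If $R_0<\infty$, it also depends on $R_0$ and the two bounds at the end of (S).

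**Corollary 2.** *Let $\Omega$ have time slices of uniformly bounded diameter. Suppose that in a ball of fixed radius about each boundary point, after a spatial rotation,*
$$\Omega=\{x_n>G(x',\psi_1(x',t),\dots,\psi_m(x',t))\}.$$
*Here $G$ is convex and Lipschitz, and the $\psi_i$ are $\mathrm{Lip}(1,1/2)$ and satisfy (1.1), all with uniform constants. Let $A$ be bounded and elliptic, let $b$ be bounded away from $\Sigma$, and assume (C1) or (C2). If $\eta+\|\mu\|^{1/2}\le c$, the $L^p$ Dirichlet problem is solvable for*
$$p>1+C(\eta+\|\mu\|^{1/2}).$$
*The constants $c,C$ depend only on $n$, $m$, ellipticity and the Lipschitz bounds.*

**Proposition 3.** *There are $C_0$ and $c>0$ such that, for all small $\varepsilon$, the hypotheses of Theorem 1 can hold while solvability fails for every $1<p<1+c\varepsilon$. This happens both for the heat operator in a suitable domain and for a suitable operator in a half-space.*

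The case $G(x',\psi)=\psi$ of Corollary 2 contains the main theorem of [DDH]. The improvements are these.

1. The range of $p$ is explicit and of optimal order.
2. Closeness to a half-space is replaced by closeness to a convex set, and no graph structure is assumed. Moving convex edges and corners are allowed.
3. The oscillation of $A$ is controlled only in mean.

If the hypotheses hold for every $\varepsilon$, with $R_0=R_0(\varepsilon)$ and fixed $C_0$, we obtain all $p>1$.

If $\Omega,A,b,f$ are independent of time, then so is $v$, by uniqueness. Thus (1.2) also gives the elliptic theorem, where the first two improvements appear to be new as well. The strongly quasiconvex domains of [FLZ] are locally of the form $x_n>g(x'+\psi'(x'))+\psi_n(x')$, with $g$ convex and $\nabla\psi$ small, so they are covered. We do not recover the stability theorem of [FLZ] for general nonconvex base domains.

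### Method and conventions

We show that an upper slope of the Green function grows by at most a factor $1+C\varepsilon$ per scale. Convexity makes the boundary flatter on average at smaller scales. Where it is flat, the projected parabolic measure behaves like a martingale. A stopping-time argument combines these three facts.

Approximation of Green functions by linear functions is used in [DLM1], and square-function criteria for weights go back to [FKP]. Condition (H1) is in the spirit of [JLW].

A constant is *structural* if it depends only on $n$ and $C_0$. The symbol $\lesssim$ hides structural constants, and subscripts indicate further dependence. We always take $\varepsilon_0$ sufficiently small.

## 2. Solutions and the Green function

**Energy and decay estimates.** Let $(X,t)\in\Omega$ have $\delta=\delta(X,t)<R_0/4$. Apply (H1) with radius $2\delta$ at a nearest boundary point. It shows that $B(X,3\delta)$ contains a ball of radius $\delta/2$ disjoint from $\Omega_t$. So if $h\in H^1(\mathbb R^n)$ vanishes outside $\Omega_t$, then $|h|/\delta$ is controlled by the Hardy–Littlewood maximal function of $|\nabla h|$. Hence
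$$\int_{\Omega_t\cap\{\delta<R_0/4\}}h^2\delta^{-2}\lesssim\int|\nabla h|^2. \tag{2.1}$$
Since $\delta|b|\le\varepsilon$, this lets us absorb the drift in the local energy inequalities for $L$ and $L^*$, for functions vanishing outside $\Omega$. In $\{\delta<R_0/4\}$ the constants are structural.

Call a bounded $w\ge0$ *admissible* in a ball if it vanishes outside $\Omega$ and its truncations $(w-k)_+$, $k>0$, satisfy these energy inequalities for $L$ there. An example is $(\pm v-k)_+1_\Omega$, where $v$ is a bounded continuous solution with $\pm v\le k$ on the part of $\Sigma$ in the ball.

We use De Giorgi's lemma [LSU, Ch. II, §7]: if $w$ is admissible in $W(z,r)$ and vanishes on a fixed fraction of every time slice of $W(z,r/2)$, then $\sup_{W(z,r/4)}w\le(1-c)\sup_{W(z,r)}w$.

By (H1), the lemma applies when $z\in\Sigma$ and $r<R_0/4$. If $R_0<\infty$, it also applies to every $z$ with one fixed large $r$, by (H1) and the inradius bound. Let $z_0\in\Omega$, $\delta_0=\delta(z_0)$ and $W_0=W(z_0,\delta_0/2)$. For $R\ge\delta_0/2$ and $w$ admissible in $W(z_0,R)$, iteration gives
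$$\sup_{W_0}w\le\Psi(R)\sup_{W(z_0,R)}w,\qquad \Psi(R)=C'(\delta_0/R)^{c'}e^{-c'R/R_0}. \tag{2.2}$$
If $R_0<\infty$, the constants $C',c'$ may depend on $R_0$ and the bounds in (S). Letting $R\to\infty$ gives uniqueness and the maximum principle for bounded continuous solutions.

**Existence.** Divide time into intervals $I$ of length $4^{-j}$, with left endpoints $t_I$. Put
$$O_I=\{X:\operatorname{dist}((X,t_I),\Omega^c)>2^{1-j}\},\qquad \Omega_j=\bigcup_I O_I\times I.$$
The drift is bounded on $\Omega_j$. For $f\in C_c^\infty(\mathbb R^{n+1})$, solve $Lv_j=0$ variationally in the successive cylinders. Start from zero at very negative times, require $v_j-f\in L^2(I;H_0^1(O_I))$, and set $v_j=f$ outside $\Omega_j$.

At a junction time, $v_j$ is replaced by $f$ off the new cross-section. Where $\pm f\le k$, this can only decrease $(\pm v_j-k)_+$. These truncations are therefore admissible there, and $|v_j|\le\sup|f|$.

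By interior regularity and (2.2), a subsequence converges to a solution $v\in C(\overline\Omega)$ with data $f$. Bounded continuous data follow by bounded, locally uniform approximation, again using (2.2).

**The Green function.** Fix $z_0$ and let $g=1_{W_0}/|W_0|$. Solve $L^*u_j=g$ in $\Omega_j$ in the same way, backwards in time, with zero boundary values. Then $u_j\ge0$. By the energy estimate and (2.1), along a subsequence $u_j,\nabla u_j,bu_j$ converge weakly in $L^2_{\rm loc}(\mathbb R^{n+1})$ to $u,\nabla u,bu$. The limit $u\ge0$ vanishes outside $\Omega$.

Pair the equations for $v_j-f$ and $u_j$. The junction terms cancel, and in the limit
$$\int gv=\int gf-\int\big(u\,\partial_tf+A\nabla f\cdot\nabla u-u\,b\cdot\nabla f\big). \tag{2.3}$$
By the maximum principle, $\int gv=\int f\,d\omega$ for a finite positive measure $\omega$ on $\Sigma$.

Let $y\in\Sigma$, $R=\|y-z_0\|$ and $r\le R/4$. The solution of $Lw_j=1_{W(y,r)}$ in $\Omega_j$ with zero data satisfies $0\le w_j\le2r^2$, by comparison with a function of $t$ alone. It is admissible in $W(z_0,3R/4)$. Duality and (2.2) give
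$$\int_{W(y,r)}u\le2r^2\Psi(3R/4). \tag{2.4}$$

*In Sections 2–7, all balls $W(z,r)$ centred on $\Sigma$ in which we estimate $u$ have $r<R_0/100$ and are disjoint from $W_0$.* Put
$$U(z,r)=r^{-n-3}\int_{W(z,r)}u.$$
The energy and Sobolev inequalities give a weak reverse Hölder inequality for $u_j$, from $L^2$ to $L^{2+4/n}$. As usual, this self-improves to allow $L^1$ on the right. Using (2.1), passing to the limit, and testing (2.3) with a cutoff, we obtain
$$r^{-n-2}\int_{W(z,3r/4)}\big(|\nabla u|^2+u^2\delta^{-2}\big)\lesssim U(z,r)^2,\qquad \omega(\Delta(z,r/2))\lesssim r^dU(z,r). \tag{2.5}$$
Let $L_0=\partial_t-\operatorname{div}(A_{z,r}\nabla)$ and $F=(A-A_{z,r})^T\nabla u-ub$. By (2.3) and (2.5),
$$L_0^*u=\operatorname{div}F-\omega\ \text{ in }W(z,r),\qquad r^{-n-2}\int_{W(z,3r/4)}|F|\lesssim\alpha(z,r)U(z,r). \tag{2.6}$$

## 3. Geometry

Throughout this section $z\in\Sigma$ and $r<R_0/100$. Define $\beta(z,r)$ like $\kappa(z,r)$, but minimizing over open half-spaces.

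Both $\Omega$ and its complement occupy a fixed fraction of $W(z,r/4)$. We can therefore fix a half-space $H(z,r)$ whose boundary meets $B(Z,r/4)$ and which satisfies
$$|(\Omega\triangle H(z,r))\cap W(z,r)|\lesssim\beta(z,r)r^{n+2}.$$
Indeed, if the minimizer's boundary misses that ball, then $\beta\gtrsim1$ and any half-space bounded by a plane through $Z$ will do.

Let $\ell_H$ be the signed distance to $\partial H$, positive in $H$, and let $\ell_{z,r}=\ell_{H(z,r)}$. If $\partial H$ meets $B(0,1/4)$ and $\partial H'$ meets $B(0,R)$, then
$$\sup_{B(0,1)}|\ell_H-\ell_{H'}|\le C_R\,|(H\triangle H')\cap B(0,1)|. \tag{3.1}$$
This is trivial unless the volume is small, and then it is the equivalence of norms on affine functions.

Consequently, if $y\in\Sigma$ and $W(y,s)\subset W(z,r)$,
$$\beta(y,s)+s^{-1}\sup_{B(Y,s)}|\ell_{y,s}-\ell_{z,r}|\le C_{r/s}\,\beta(z,r). \tag{3.2}$$
Likewise $\kappa(y,s)\le C_{r/s}\kappa(z,r)$ and $\alpha(y,s)+|A_{y,s}-A_{z,r}|\le C_{r/s}\alpha(z,r)$. In particular, (H2) implies $\alpha+\kappa\lesssim\varepsilon$.

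**Lemma 4.** *On $\Delta(z,r/2)$ we have $|\ell_{z,r}|\lesssim(\beta(z,r)+\varepsilon)r$.*

*Proof.* Take $r=1$, $Z=0$ and $H=H(z,1)$. We may assume that $\beta=\beta(z,1)$ is small. Let $y$ maximize $\ell_H$ on $\Sigma\cap\overline{W(z,1/2)}$, with maximum $h$.

If $h<0$, the convex set $\{\ell_H>h\}\cap W(z,1/2)$ misses $\Sigma$ and meets $\Omega$, so it lies in $\Omega$. Its part outside $H$ then has volume $\lesssim\beta$. Thus $h_-:=\max(-h,0)\lesssim\beta$ in all cases.

Take $\nu$ from (H1) at $(y,2)$ and put $H'=\{\nu\cdot(X-Y)>h_-\}$. Then $|(H\setminus H')\cap B(0,1)|\lesssim\beta+\varepsilon$.

The point $X_0=Y+h_-\nabla\ell_H$ lies in $\overline H\setminus H'$, and $|X_0|\le3/4$. Hence the map $X\mapsto X_0-(X-X_0)/8$ sends $(H'\setminus H)\cap B(0,1)$ into $(\overline H\setminus H')\cap B(0,1)$. So the whole symmetric difference has volume $\lesssim\beta+\varepsilon$, and (3.1) gives $|\ell_H-\ell_{H'}|\lesssim\beta+\varepsilon$ on $B(0,1)$.

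The lower bound for $\ell_H$ follows because $\ell_{H'}\ge-2\varepsilon-h_-$ on $\Delta(z,1)$. The upper bound follows because $\ell_{H'}(Y)\le0$ and $y$ is a maximum point. ∎

**Lemma 5 (flatness improves on average).** *For a sufficiently small structural $a>0$ and all $\rho\le a$,*
$$r^{-d}\int_{\Delta(z,ar)}\beta(y,\rho r)^2\,d\sigma(y)\le C\rho\,\beta(z,r)^2+C_\rho\,\kappa(z,r)^2.$$

*Proof.* Take $r=1$ and $Z=0$. Since $\beta\lesssim1$, we may assume that $\kappa=\kappa(z,1)$ is small. Let $K$ attain $\kappa$, let $H=H(z,1)$, and put $m=|(K\triangle H)\cap B(0,1)|\lesssim\beta(z,1)+\kappa$. Then
$$\beta(y,\rho)\lesssim C_\rho\kappa+\beta_K(Y),\qquad \beta_K(Y):=\inf_{H'}\rho^{-n}|(K\triangle H')\cap B(Y,\rho)|.$$
It suffices to prove $\int_{\Delta(z,a)}\beta_K^2\,d\sigma\lesssim\rho m^2$. Since $\beta_K(Y)=0$ unless $B(Y,\rho)$ meets $\partial K$, we may assume there is a point $Y_0\in\partial K\cap B(0,2a)$.

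The convex set $K\cap B(0,1/4)$ has volume $\gtrsim1$, so it contains a ball $B(Z_1,c)$ with $c$ structural. Use coordinates $(x',x_n)$ centred at $Y_0$, with the positive $x_n$-axis through $Z_1$. The function $\varphi(x')=\inf\{x_n:(x',x_n)\in K\}$ is convex on $|x'|<c$, with $\varphi(0)=0$ and $\varphi\le1$. Hence $|\varphi(x')|\le|x'|/c$. In $\{|x'|<c^2/4,\ |x_n|<c\}$, the set $K$ agrees a.e. with the epigraph of $\varphi$.

There is an affine $l$ with $\|\varphi-l\|_{L^1(|x'|<c^2/8)}\lesssim m$. If $m\gtrsim1$, take $l=0$. If $m$ is small, $H$ contains the disc $\{|x'|\le c^2/8,\ x_n=c/2\}$ and misses the corresponding disc at height $-c/2$; otherwise half of a ball of radius $c^2/8$ would lie in $K\triangle H$. Then take the $l$ whose graph is $\partial H$.

The interior estimates for the convex function $\varphi-l$ show that, on $|x'|<c^2/16$, we have $|\nabla(\varphi-l)|\lesssim m$ and the measure $|D^2\varphi|$ has mass $\lesssim m$.

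Let $\{Y_i\}$ be a maximal $\rho$-separated subset of $\partial K\cap B(0,2a)$, and let $J_i$ be the projection of $B(Y_i,3\rho)$ to the $x'$-plane. For small $a$, these discs lie in $|x'|<c^2/16$. They have bounded overlap because $\varphi$ is Lipschitz. Set $m_i=\rho^{-n}\inf_{l'\text{ affine}}\|\varphi-l'\|_{L^1(J_i)}$. The first- and second-order Poincaré inequalities give
$$m_i\lesssim m,\qquad m_i\lesssim\rho^{2-n}|D^2\varphi|(J_i).$$
If $B(Y,\rho)$ meets $\partial K$, it lies in some $B(Y_i,3\rho)$, and then $\beta_K(Y)\le m_i$. For each $i$, the corresponding points $y\in\Delta(z,a)$ are covered by $C\rho^{-2}$ balls of radius $\rho$, so they have measure $\lesssim\rho^{n-1}$. Therefore
$$\int_{\Delta(z,a)}\beta_K^2\,d\sigma\lesssim\rho^{n-1}\sum_im_i^2\lesssim\rho m^2.\qquad∎$$

## 4. An almost monotone slope

For $\xi\in\mathbb R^n$ let $\theta_{z,r}(\xi)=A_{z,r}\xi\cdot\xi/|\xi|$, with value $0$ at $\xi=0$. This is the boundary flux of $(\xi\cdot X)_+$. It is Lipschitz, positively homogeneous, and comparable to $|\xi|$. With a large structural constant $K_1$ to be chosen, define
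$$E(z,r;\xi)=r^{-n-3}\int_{W(z,r)}\big(u-(\xi\cdot(X-Z))_+\big)_+,$$
$$\Lambda(z,r)=\min_\xi\{\theta_{z,r}(\xi)+K_1E(z,r;\xi)\}.$$
Then $U\lesssim\Lambda\le K_1U$.

**Lemma 6.** *Let $\theta=\theta_{z,r}$, $|\nu|=1$, $\lambda\ge0$ and $\theta(\xi)\le\theta(\lambda\nu)$. Put $m=|\lambda\nu-\xi|$. Then $m\lesssim\lambda$, and there is a unit vector $\nu_*$ with*
$$\nu\cdot\nu_*\ge c_1,\qquad(\lambda\nu-\xi)\cdot\nu_*\ge c_1m,$$
*where $c_1>0$ is structural.*

*Proof.* The first claim follows from $|\xi|\lesssim\lambda$. Write $\lambda\nu-\xi=h\nu+k\nu'$, with $k\ge0$ and $\nu'$ a unit vector orthogonal to $\nu$. If $h<0$, then
$$\theta(\lambda\nu)\ge\theta(\xi)\ge\theta(\lambda\nu)+c|h|-Ck,$$
so $|h|\lesssim k$. For either sign of $h$, take $\nu_*$ in the direction of $\nu'+c'\nu$, with $c'>0$ small and structural. ∎

**Lemma 7.** *If $K_1$ is large and $a$ is small, both structurally, then for $y\in\Delta(z,ar)$ and $\rho\le a$,*
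$$\Lambda(y,\rho r)\le(1+C_\rho\varepsilon)\Lambda(z,r).$$

*Proof.* Take $r=1$. Let $\xi$ attain $\Lambda=\Lambda(z,1)$, and write $E=E(z,1;\xi)$, $U=U(z,1)$, $\theta=\theta_{z,1}$. Take $\nu$ from (H1) at $(y,2)$, and put
$$\ell(X)=\nu\cdot(X-Y)+2\varepsilon,\qquad H=\{\ell>0\}.$$
Then $\Omega\cap W(z,1)\subset H$ and $\ell(Z)\ge0$. Let $y'=(Y',t')=y-(2\varepsilon\nu,0)\in\partial H$. Choose $\lambda\ge0$ with $\theta(\lambda\nu)=\theta(\xi)$, and let $m,\nu_*$ be as in Lemma 6.

Let $w$ be the energy solution of $L_0^*w=\operatorname{div}(F1_{W(z,3/4)})$ in $H\times\mathbb R$ that vanishes on $\partial H$ and at late times. The half-space Green function is a difference of two Gaussians, whose gradients are integrable over bounded time intervals. So (2.6) gives $\|w\|_{L^1(H\cap W(z,1))}\lesssim\varepsilon U$.

Since $\omega\ge0$, the function $\tilde u=u-w$ is an $L_0^*$-subsolution in $H\cap W(y',1/2)$. It has zero trace on $\partial H$. Since $\ell(Z)\ge0$, we have in $H\cap W(z,1)$
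$$\lambda\ell-\tilde u\ge\min\{\lambda\ell,\ (\lambda\nu-\xi)\cdot(X-Z)\}-\varrho, \tag{4.1}$$
where $\varrho\ge0$ and $\|\varrho\|_1\lesssim E':=E+\varepsilon U$.

We use two standard facts about the constant-coefficient operator $L_0^*$.

(a) A subsolution $h$ in $H\cap W(y',1/2)$ with zero trace on $\partial H$ satisfies $h\le C\|h_+\|_1\,\ell$ in $H\cap W(y',1/8)$. This is local boundedness followed by a barrier.

(b) Let $S_s=B(Y'+s\nu_*/2,\,c_1s/4)\times(t'+s^2/4,\,t'+s^2/2)$. A nonnegative supersolution $h$ in $H\cap W(y',s)$ satisfies
$$h\ge\frac{c\,\ell}{s\,|S_s|}\int_{S_s}h\quad\text{in }H\cap W(y',s/4).$$
This is the weak Harnack inequality followed by Hopf's barrier. Note that $\ell\ge c_1s/4$ on $S_s$.

Put $s_j=4^{-j}/8$. By (a) and (4.1), we have $\tilde u\le\lambda_0\ell$ in $H\cap W(y',s_0)$, with $\lambda_0=\lambda+C(m+E')$.

Suppose that $\tilde u\le\lambda_j\ell$ in $H\cap W(y',s_j)$, with $\lambda_j\ge\lambda$, and that $|Y'-Z|\le c_1s_j/8$. By Lemma 6, the minimum in (4.1) is $\gtrsim ms_j$ on $S_{s_j}$. Applying (b) to $\lambda_j\ell-\tilde u$ gives $\tilde u\le\lambda_{j+1}\ell$ in $H\cap W(y',s_{j+1})$, where
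$$\lambda_{j+1}=\max\{\lambda,\ \lambda_j-cm+C_jE'\}.$$
The gain $cm$ does not depend on $j$. After a structural number $J$ of steps it has cancelled the initial loss $Cm$, so $\lambda_J\le\lambda+CE'$. All these steps are legitimate if $a+2\varepsilon\le c_1s_J/8$, which we now require.

Then $W(y,\rho)\subset W(y',s_J)$, and in this ball
$$u\le(\lambda_J\nu\cdot(X-Y))_++2\varepsilon\lambda_J+|w|1_H.$$
Use $\lambda_J\nu$ as a competitor for $\Lambda(y,\rho)$. Since $\lambda_J\lesssim\Lambda$ and $|A_{y,\rho}-A_{z,1}|\le C_\rho\varepsilon$,
$$\Lambda(y,\rho)\le\theta(\xi)+CE+C_\rho K_1\varepsilon\Lambda.$$
Here $C$ is independent of $\rho$ and $K_1$. Take $K_1\ge C$. ∎

## 5. Decay of the excess

Fix a structural $a\le10^{-3}$, small enough for Lemmas 5 and 7 and for the reflection used below. Let $M\ge a^{-2}$ be a large number, to be fixed at the end of this section, and put $r_k=M^{-k}$. We take $\varepsilon_0$ small depending on $M$. Lemma 7 gives
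$$\Lambda(y,r_j)\le2^{j-k}\Lambda(z,r_k)\qquad(j>k,\ y\in\Delta(z,ar_k)). \tag{5.1}$$
It follows that
$$u\le C_M\,r_k\Lambda(z,r_k)\quad\text{on }W(z,ar_k/2). \tag{5.2}$$
Indeed, for $x\in\Omega$, the value $u(x)$ is controlled by the mean of $u$ over $W(x,\delta(x)/2)$. If $r_{j+1}<2\delta(x)\le r_j$ with $j>k$, this mean is at most $C_Mr_jU(y,r_j)$, where $y$ is a nearest boundary point, and (5.1) applies. If $2\delta(x)>r_{k+1}$, use $U(z,r_k)$ directly.

By [HK], there are nested Borel partitions of $\Sigma$ into cubes such that a cube $Q$ of generation $k$ satisfies
$$\Delta(z_Q,a^2r_k/6)\subset Q\subset\Delta(z_Q,a^2r_k).$$
Write $r_Q=r_k$. A subscript $Q$ on $W,U,\Lambda,\alpha,\beta,\kappa,H,\ell$ means evaluation at $(z_Q,r_Q)$. Put $\nu_Q=\nabla\ell_Q$. Define the excess
$$e_Q=\min_{\lambda\ge0}\,r_Q^{-n-3}\int_{W_Q}|u-\lambda(\ell_Q)_+|.$$
Let $\lambda_Q$ be a minimizer and $\theta_Q=\theta_{z_Q,r_Q}(\lambda_Q\nu_Q)$. Then $e_Q+\lambda_Q\lesssim\Lambda_Q$, and
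$$|\theta_Q-\Lambda_Q|\lesssim e_Q+(\beta_Q+\varepsilon)\Lambda_Q. \tag{5.3}$$

To prove (5.3), let $E_1$ be the normalized $L^1$ distance on $W_Q$ between $u$ and $(\lambda_Q\nu_Q\cdot(X-Z_Q))_+$. By Lemma 4, $E_1$ is bounded by the right side of (5.3). Clearly $\Lambda_Q\le\theta_Q+K_1E_1$.

Conversely, let $\xi$ attain $\Lambda_Q$, and suppose $\theta(\xi)<\theta_Q$. By Lemma 6,
$$(\lambda_Q\nu_Q\cdot(X-Z_Q))_+-(\xi\cdot(X-Z_Q))_+\gtrsim|\lambda_Q\nu_Q-\xi|\,r_Q$$
on a fixed fraction of $W_Q$. Hence $\theta_Q-\theta(\xi)\le C(E(z_Q,r_Q;\xi)+E_1)$, with $C$ independent of $K_1$. We fix $K_1$ larger than this constant too, and (5.3) follows.

For $Q$ of generation $k$, set
$$\gamma_Q^2=\alpha_Q^2+\kappa_Q^2+\sum_{j>k}2^{k-j}r_k^{-d}\int_{\Delta(z_Q,r_k)}\kappa(y,r_j)^2\,d\sigma(y).$$
Compare each term at scale $r$ with scales in $(2r,4r)$, and use the bounded overlap of the balls in each generation. Then (H2) gives
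$$\sum_{P\subset Q}\gamma_P^2\,\sigma(P)\lesssim\varepsilon^2\sigma(Q). \tag{5.4}$$

**Lemma 8.** *For each child $P$ of $Q$,*
$$e_P\le CM^{-1}e_Q+C_M(\beta_Q+\gamma_Q)\Lambda_Q.$$

*Proof.* Rescale so that $Q$ has generation $0$. Write $z=z_Q$, $\ell=\ell_Q$, $\nu=\nu_Q$ and $T=(\beta_Q+\gamma_Q)\Lambda_Q$.

*Step 1: $\omega$ is concentrated near $\partial H_Q$.* We claim that
$$\int_{\Delta(z,a/2)}|\ell|\,d\omega\le C_MT. \tag{5.5}$$
Write $\beta_j=\beta(\cdot,r_j)$ and $\kappa_j=\kappa(\cdot,r_j)$. For a cube $S$ of generation $j$, apply Lemma 5 at each point of $S$ and average. For large $M$ this gives
$$\int_S\beta_{j+1}^2\,d\sigma\le\int_S\beta_j^2\,d\sigma+C_M\int_S\kappa_j^2\,d\sigma.$$
Let $\Sigma_1\subset\Delta(z,a)$ be the union of the cubes of generation $1$ that meet $\Delta(z,3a/4)$. Starting from (3.2) and iterating,
$$\int_{\Sigma_1}\beta_j^2\,d\sigma\le C_M(\beta_Q^2+2^j\gamma_Q^2)\qquad(j\ge1).$$
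For $y\in\Delta(z,a/2)$, telescope (3.2), using $|\ell_{y,s}(Y)|\le s\to0$. This gives
$$|\ell(Y)|\le C_M\Big(\beta_Q+\sum_{j\ge1}r_j\,\beta(y,r_j/2)\Big).$$
Also $\beta(y,r_j/2)\lesssim r_j^{-d}\int_{\Delta(y,r_j/2)}\beta_j\,d\sigma$. By Fubini, (2.5) and (5.1),
$$\int_{\Delta(z,a/2)}\beta(y,r_j/2)\,d\omega\lesssim2^j\Lambda_Q\int_{\Sigma_1}\beta_j\,d\sigma\le C_M4^jT.$$
Summing against $r_j=M^{-j}$ proves (5.5).

*Step 2: odd reflection.* Since $e_P\lesssim\Lambda_Q$, we may assume that $\beta_Q$ is small depending on $M$. By Lemma 4, we then have $|\ell|\le1/M$ on $\Delta(z,1/2)$.

Let $A_s$ be the symmetric part of $A_{z,1}$, and put
$$\mathcal RX=X-2\ell(X)\frac{A_s\nu}{A_s\nu\cdot\nu}.$$
This reflection preserves volume, commutes with $L_0^*$, and satisfies $\ell\circ\mathcal R=-\ell$. For small structural $a$, both $W'=W(z,4a^2)$ and $\mathcal RW'$ lie in $W''=W(z,a/2)$.

Let $\Gamma$ be the fundamental solution of $L_0^*$ and put $w=\Gamma*(\operatorname{div}(F1_{W''})-\omega|_{W''})$. The function $\nabla\Gamma$ is integrable over bounded time intervals. Moreover $\Gamma(\mathcal RX-Y,t)=\Gamma(X-\mathcal RY,t)$ and $|Y-\mathcal RY|\lesssim|\ell(Y)|$. By (2.6) and (5.5),
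$$\|w-w\circ\mathcal R\|_{L^1(W')}\lesssim\int_{W''}|F|+\int_{W''}|\ell|\,d\omega\le C_MT.$$
The function $h=(u-w)-(u-w)\circ\mathcal R-\lambda_Q\ell$ solves $L_0^*h=0$ in $W'$ and vanishes on $\partial H_Q$. Since $\ell=\ell_+-\ell_+\circ\mathcal R$, we have $\|h\|_{L^1(W')}\le2e_Q+C_MT$.

Take the Taylor expansion of $h$ at the point of $\partial H_Q$ nearest to $z_P$. Its linear part is a multiple of $\ell$. Interior estimates therefore give a number $\lambda'$, with $|\lambda'|\le C_M\Lambda_Q$, such that
$$M^{n+3}\int_{W_P}|u-u\circ\mathcal R-\lambda'\ell|\le CM^{-1}e_Q+C_MT.$$
By (5.2), $\int_{W''\setminus H_Q}u\le C_M\beta_Q\Lambda_Q$. Hence the same bound holds for $M^{n+3}\int_{W_P}|u-\lambda'\ell_+|$. Since $u\ge0$, we may replace $\lambda'$ by its positive part. Finally, by (3.2), replacing $\ell$ by $\ell_P$ costs at most $C_M\beta_Q\Lambda_Q$. ∎

For a child $P$ of $Q$ and $y\in P$, we have $\beta_P\lesssim\beta(y,2r_P)$. So Lemma 5 gives
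$$\sum_{P\text{ child of }Q}\beta_P^2\,\sigma(P)\le(CM^{-1}\beta_Q^2+C_M\kappa_Q^2)\,\sigma(Q).$$
Put $D_Q^2=e_Q^2+K_2\beta_Q^2\Lambda_Q^2$. Choose first $M$ and then $K_2\ge1$ large. Lemma 8 and the bound $\Lambda_P\le2\Lambda_Q$ yield
$$\sum_{P\text{ child of }Q}D_P^2\,\sigma(P)\le\Big(\frac{D_Q^2}{16}+C\gamma_Q^2\Lambda_Q^2\Big)\sigma(Q). \tag{5.6}$$
From now on $M$ and $K_2$ are structural. In particular $D_Q\lesssim\Lambda_Q$, and by Lemma 7,
$$\Lambda_P\le(1+C\varepsilon)\Lambda_Q\quad\text{for every child }P\text{ of }Q. \tag{5.7}$$

## 6. The stopping time

**Lemma 9.** *There is a structural $\tau_0>0$ with the following property. Let $\varepsilon\le\tau\le\tau_0$ and $\Lambda=\Lambda_Q>0$. There is a family $\mathcal F$ of disjoint strict descendants of $Q$ such that:*

1. *$\Lambda_P\le(1+C\tau)\Lambda$ for $P\in\mathcal F$, and for every $P\subset Q$ not contained in a member of $\mathcal F$;*
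2. *$\sum_{P\in\mathcal F}D_P^2\,\sigma(P)\le(D_Q^2/15+C\varepsilon^2\Lambda^2)\,\sigma(Q)$;*
3. *$\sum_{P\in\mathcal F,\ \Lambda_P\ge\Lambda/2}\sigma(P)\le C\tau^{-2}(D_Q^2\Lambda^{-2}+\varepsilon^2)\,\sigma(Q)$.*

*Proof.* If $D_Q>\tau\Lambda$, let $\mathcal F$ be the children of $Q$. The third assertion is then trivial, and the others follow from (5.4), (5.6) and (5.7).

Otherwise, let $\mathcal F$ consist of the maximal strict descendants $P$ for which
$$\Lambda_P<\Lambda/2,\qquad\text{or}\qquad D_P>\tau\Lambda,\qquad\text{or}\qquad\theta_P>(\theta_Q+\tau\Lambda)\,\nu_P\cdot\nu_Q.$$
Let $\mathcal T$ be the cubes $P\subset Q$, including $Q$, that are not contained in a member of $\mathcal F$.

*Step 1: the first two assertions.* For $P\in\mathcal T$, the stopping rules and (5.3) give
$$(\tfrac12-C\tau)\Lambda\le\theta_P\le(1+C\tau)\Lambda\,\nu_P\cdot\nu_Q.$$
Thus $\nu_P\cdot\nu_Q\ge1/3$ and $\Lambda_P\le(1+C\tau)\Lambda$. Also $\beta_P\le D_P/\Lambda_P\le2\tau$. Passing to children by (3.2) and (5.7),
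$$\Lambda_P\le(1+C\tau)\Lambda,\qquad\beta_P\lesssim\tau,\qquad\nu_P\cdot\nu_Q\ge\tfrac14\qquad(P\in\mathcal T\cup\mathcal F). \tag{6.1}$$
Sum (5.6) over finitely many generations of $\mathcal T$, use (5.4), absorb, and pass to the limit. This gives
$$\sum_{P\in\mathcal T\cup\mathcal F,\ P\ne Q}D_P^2\,\sigma(P)\le(D_Q^2/15+C\varepsilon^2\Lambda^2)\,\sigma(Q).$$
The first two assertions follow. With $\varrho_P=D_P+\alpha_P\Lambda$, we also have
$$\sum_{P\in\mathcal T\cup\mathcal F}\varrho_P^2\,\sigma(P)\lesssim\mathcal E:=(D_Q^2+\varepsilon^2\Lambda^2)\,\sigma(Q). \tag{6.2}$$

*Step 2: projection.* Rotate so that $\nu_Q$ is the $n$-th coordinate vector, and let $\pi(x',x_n,t)=(x',t)$. For $P\in\mathcal T\cup\mathcal F$ we claim that
$$y\in\Delta(z_Q,r_Q/2),\quad\|\pi y-\pi z_P\|\le r_P/100\quad\Longrightarrow\quad\|y-z_P\|\le r_P/10. \tag{6.3}$$
Suppose that $P\subset S\subset Q$ and $y\in\Delta(z_S,r_S/2)$. By Lemma 4 and (6.1), both $y$ and $z_P$ are within $C\tau r_S$ of $\partial H_S$. Since $\nu_S\cdot\nu_Q\ge1/4$,
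$$\|y-z_P\|\le r_P/20+C\tau r_S.$$
If $S\neq P$ and $\tau_0$ is small, this puts $y$ in $\Delta(z_{S'},r_{S'}/2)$, where $S'$ is the child of $S$ containing $P$. Descending from $Q$ to $P$ proves (6.3).

Let $\tilde\omega$ be the image under $\pi$ of $\omega|_{\Delta(z_Q,r_Q/2)}$, and put $\Theta_P=\theta_P/(\nu_P\cdot\nu_Q)$. Let $\psi$ be smooth and supported within $r_P/100$ of $\pi z_P$, with $|\nabla^i\partial_t^j\psi|\lesssim r_P^{-d-i-2j}$ for $i+2j\le2$. Then
$$\Big|\int\psi\,d\tilde\omega-\Theta_P\int\psi\Big|\lesssim\varrho_P. \tag{6.4}$$

To see this, multiply $\psi\circ\pi$ by a smooth vertical cutoff equal to $1$ within $r_P/10$ of the height of $z_P$ and supported within $r_P/5$. Call the product $\phi$. By (6.3) and (2.6), with coefficients frozen on $W_P$,
$$\int\psi\,d\tilde\omega=\int\phi\,d\omega=-\int uL_0\phi-\int F\cdot\nabla\phi=-\int\lambda_P(\ell_P)_+L_0\phi+O(\varrho_P).$$
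The last main term equals $\theta_P\int_{\partial H_P\times\mathbb R}\phi$. By Lemma 4 and (6.1), the cutoff equals $1$ on the part of this plane above the support of $\psi$. So the term equals $\Theta_P\int\psi$.

*Step 3: a maximal inequality.* Let $\Phi$ be a smooth even function of $\zeta=(x',t)$, with integral $1$ and support in $\|\zeta\|<10^{-3}$. A subscript $s$ on a kernel denotes the $L^1$-normalized parabolic dilation. Put $m_s=\Phi_s*\Phi_s*\tilde\omega$. Then
$$-s\,\partial_sm_s=\sum_{i=1}^n\psi^i_s*\tilde\psi^i_s*\tilde\omega.$$
Here $\tilde\psi^i=\zeta_i\Phi$, while $\psi^i=2\partial_i\Phi$ for $i<n$ and $\psi^n=4\partial_t\Phi$. All these kernels have integral zero.

Set $h^i(\zeta,s)=\tilde\psi^i_s*\tilde\omega(\zeta)$ if some $S\in\mathcal T$ satisfies $r_S/M<s\le r_S$ and $\|\zeta-\pi z_S\|<r_S/200$. Set $h^i=0$ otherwise. By (6.4) and (6.2),
$$\sum_i\iint|h^i|^2\,d\zeta\,\frac{ds}s\lesssim\mathcal E.$$
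Put $T_r=\sum_i\int_r^\infty\psi_s^i*h^i(\cdot,s)\,ds/s$. Plancherel's theorem gives $\|T_0\|_2^2\lesssim\mathcal E$. The multiplier bound
$$\big|\widehat{\psi^i_s}\,(1_{s>r}-\widehat{\Phi_r})\big|\lesssim\min(s/r,\,r/s)$$
and Schur's test give $\sum_j\|T_{r_j}-\Phi_{r_j}*T_0\|_2^2\lesssim\mathcal E$. Together with the parabolic Hardy–Littlewood theorem, this yields
$$\big\|\sup_j|T_{r_j}|\big\|_2^2\lesssim\mathcal E. \tag{6.5}$$

*Step 4: the third assertion.* For $P\in\mathcal F$, let $J_P$ be the parabolic ball of radius $ar_P$ about $\pi z_P$. Every strict ancestor $S\subset Q$ of $P$ lies in $\mathcal T$, and $J_P$ lies within $ar_S$ of $\pi z_S$. The support conditions therefore give $T_{r_P}=m_{r_P}-m_{r_Q}$ on $J_P$. By (6.4),
$$|T_{r_P}-(\Theta_P-\theta_Q)|\lesssim\varrho_P+\varrho_Q\quad\text{on }J_P.$$
Fix a small structural $c>0$. By (6.2), the cubes of $\mathcal F$ with $\varrho_P+\varrho_Q>c\tau\Lambda$ have total measure $\lesssim\mathcal E/(\tau\Lambda)^2$.

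Every other $P\in\mathcal F$ with $\Lambda_P\ge\Lambda/2$ was stopped by the third rule. For these cubes $\Theta_P-\theta_Q>\tau\Lambda$, so $T_{r_P}>\tau\Lambda/2$ on $J_P$.

Among their balls $J_P$, choose a disjoint subfamily greedily, from large radii to small. Each $J_P$ meets a selected $J_{P'}$ with $r_{P'}\ge r_P$. By (6.3), applied to $y=z_P$, we then have $P\subset\Delta(z_{P'},r_{P'})$. So these cubes have total measure $\lesssim\sum|J_{P'}|$, which is $\lesssim\mathcal E/(\tau\Lambda)^2$ by (6.5). ∎

## 7. Proof of Theorem 1

Existence and uniqueness were proved in Section 2.

**Higher integrability of $\omega$.** Let $K_3,K_4$ be large structural constants and put $\tau=K_4\varepsilon$. Let $q=c/\varepsilon$, with $c=c(K_4)$ so small that $(1+C\tau)^q\le2$ for the constant in Lemma 9. Define
$$V_Q=\Lambda_Q^q+(K_3\varepsilon)^{-2}\Lambda_Q^{q-2}D_Q^2.$$
If $\Lambda_Q>0$, write $V_Q=(1+s)\Lambda_Q^q$, with $s=D_Q^2/(K_3\varepsilon\Lambda_Q)^2$. Lemma 9 gives
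$$\sum_{P\in\mathcal F}V_P\,\sigma(P)\le\Big[2^{-q}+\frac{C(K_3^2s+1)}{K_4^2}+\frac{2s}{15}+\frac C{K_3^2}\Big]\Lambda_Q^q\,\sigma(Q).$$
Choose $K_3$ large, then $K_4$ large, and then $\varepsilon_0$ so small that $q\ge4$ and $\tau\le\tau_0$. We obtain
$$\sum_{P\in\mathcal F}V_P\,\sigma(P)\le\tfrac12V_Q\,\sigma(Q).$$
If $\Lambda_Q=0$, all descendants have $\Lambda_P=0$, and we take $\mathcal F=\emptyset$.

Iterate this construction. Let $S$ range over $Q$ and all the successive stopping cubes. By the first assertion of Lemma 9, each $P\subset Q$ satisfies $\Lambda_P^q\le2\Lambda_S^q$, where $S$ is the smallest such cube containing $P$. Hence
$$\int_Q\sup_{y\in P\subset Q}\Lambda_P^q\,d\sigma(y)\le2\sum_SV_S\,\sigma(S)\le4V_Q\,\sigma(Q)\le C\varepsilon^{-2}\Lambda_Q^q\,\sigma(Q).$$
The factor $(C\varepsilon^{-2})^{1/q}$ is bounded independently of $\varepsilon$.

By (2.5), $\omega(P)\lesssim\Lambda_P\sigma(P)$. So the functions equal to $\omega(P)/\sigma(P)$ on the cubes $P$ of each generation are bounded in $L^q(Q)$. The corresponding measures converge weakly to $\omega|_Q$. Thus $d\omega=k\,d\sigma$ on $Q$, with
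$$\Big(\frac1{\sigma(Q)}\int_Qk^q\,d\sigma\Big)^{1/q}\lesssim U_Q. \tag{7.1}$$
Choose $C_1$ so that $p_0=1+C_1\varepsilon\ge q/(q-1)$.

**The maximal estimate.** We now allow constants to depend on the parameters listed after Theorem 1. Let $z_0$ lie in the cone at $x\in\Sigma$, so that $\|z_0-x\|\le C\delta_0$. The maximum principle and local boundedness, applied to the solution with data $|f|$, give $|v(z_0)|\le C\int|f|\,d\omega$.

For $R=2^i\delta_0$, $i\ge0$, cover $\{y\in\Sigma:R\le\|y-z_0\|<2R\}$ by cubes of the coarsest generation with $r_Q\le\min(R,R_0)/200$. At most $C(1+R/R_0)^{n+2}$ cubes are needed. Each $W_Q$ misses $W_0$, and (2.4) gives $r_Q^dU_Q\le C\Psi(R/2)$.

Each $Q$ lies in $\Delta(x,CR)$, and $\sigma(\Delta(x,5CR))\le C(1+R/R_0)^{n+2}\sigma(Q)$. By Hölder's inequality and (7.1),
$$|v(z_0)|\le C\,(\mathcal M|f|^{p_0}(x))^{1/p_0}\sum_{i\ge0}\Psi(2^{i-1}\delta_0)\,(1+2^i\delta_0/R_0)^{2n+4}.$$
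The exponential in $\Psi$ absorbs the polynomial factor, and the remaining series is geometric. This proves (1.2). The $L^p$ estimate for $p>p_0$ follows from the boundedness of $\mathcal M$. ∎

## 8. Graph domains and sharpness

### Proof of Corollary 2

Constants here may depend on the parameters in the statement. For small $R_0$, condition (S) holds with $d\sigma=d\mathcal H^{n-1}dt$. We verify (H1) and (H2) for any positive $\varepsilon\ge C(\eta+\|\mu\|^{1/2})$.

*The domain.* Let $\psi$ satisfy (1.1). Let $\beta_\psi(x',t,r)$ be $r^{-1}$ times the root-mean-square distance of $\psi$ from the affine functions of the spatial variable, on the parabolic cube of radius $r$ about $(x',t)$. Define $\beta_{\psi(\cdot,t)}$ likewise on spatial cubes. Then
$$\beta_\psi(x',t,r)^2\lesssim\beta_{\psi(\cdot,t)}(x',r)^2+r^{-d-2}\int_{|y'-x'|_\infty<r}\int_{|s-t|<r^2}|\psi(y',s)-\psi(y',t)|^2\,ds\,dy'.$$
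Integrate against $dx'\,dt\,dr/r$ over the Carleson box above a cube $J\times I$ of radius $R$. By Fubini and (1.1), the second term contributes $\lesssim\eta^2|J||I|$.

For the first term, Dorronsoro's estimate [Do] says that, for every constant vector $\xi$,
$$\int_0^R\!\!\int_J\beta_{\psi(\cdot,t)}^2\,dx'\,\frac{dr}r\lesssim\int_{CJ}|\nabla\psi(\cdot,t)-\xi|^2.$$
By (1.1) and the John–Nirenberg inequality, this term also contributes $\lesssim\eta^2|J||I|$.

So $\beta_\psi^2$ has Carleson norm $\lesssim\eta^2$, and in particular $\beta_\psi\lesssim\eta$. Telescoping the affine approximations over dyadic scales gives affine approximations with uniform error $\lesssim\eta r$.

If $l_1,\dots,l_m$ are affine in $x'$, then $G(x',l_1,\dots,l_m)$ is convex. Its distance from the graph function $\varphi=G(x',\psi_1,\dots,\psi_m)$ is $\lesssim\sum|\psi_i-l_i|$. Hence $\kappa\lesssim\sum\beta_{\psi_i}$, which gives the geometric part of (H2). A supporting plane of the uniform approximation gives the geometric part of (H1).

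*The drift.* Either (C1) or (C2) gives $\delta|b|\lesssim\|\mu\|^{1/2}$ near $\Sigma$. By Fubini, the drift contributes $\lesssim\int_{\Omega\cap W(z,2r)}\delta|b|^2\lesssim\|\mu\|r^d$ to (H2).

*The matrix.* We argue as in the elliptic case [DLM1]. For a parabolic dyadic cube $I$ of side $s_I$ in a chart, let
$$T_I=\{(x',t)\in I,\ 0<x_n-\varphi<s_I\},$$
and let $T_I^+$ be its upper half. Let $A_I$ be the mean of $A$ over $T_I^+$. Let $o_I^2$ be the mean of $|A-A_I|^2$ over the union of the $T_J^+$ with $J$ of comparable size and within distance $Cs_I$ of $I$.

Chaining boundedly many interior balls, with Poincaré's inequality in case (C2), gives $\sum_{J\subset I}o_J^2|J|\lesssim\|\mu\||I|$. For $J\subset I$,
$$\frac1{|T_J^+|}\int_{T_J^+}|A-A_I|^2\lesssim\Big(\sum_{J\subset J'\subset I}o_{J'}\Big)^2\lesssim\sum_{J\subset J'\subset I}(s_{J'}/s_J)^{1/2}o_{J'}^2.$$
Multiplying by $|T_J^+|$ and summing gives $\int_{T_I}|A-A_I|^2\lesssim\sum_{J\subset I}s_J|J|o_J^2$. Therefore
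$$\sum_{I\subset I_0}s_I^{-1}\int_{T_I}|A-A_I|^2\lesssim\|\mu\||I_0|.$$
Each $\Omega\cap W(y,r)$ is covered by boundedly many $T_I$ with $s_I\approx r$, whose constants $A_I$ differ by $O(o_I)$. This proves (H2). ∎

### Proof of Proposition 3

Take the heat operator in $\Omega=\{x_n>-\eta|x_1|\}\times\mathbb R$. Condition (H1) holds with the vertical vector $\nu$. Also $\alpha=0$ and $\kappa(z,r)\lesssim\eta1_{\{r>|Z_1|\}}$. So the hypotheses hold with $R_0=\infty$ and $\varepsilon=C\eta$.

The planar sector $\{x_n>-\eta|x_1|\}$ has angle $\vartheta=\pi+2\arctan\eta$. Let $0\le f_s\le1$ be a continuous function of $x_1$, equal to $1$ for $|x_1|\le s$ and to $0$ for $|x_1|\ge2s$. The conformal power map with exponent $\pi/\vartheta$ shows that its bounded harmonic extension is $\gtrsim s^{\pi/\vartheta}$ at $(x_1,x_n)=(0,1)$.

Write $x''=(x_2,\dots,x_{n-1})$. Multiply $f_s$ by a cutoff equal to $1$ for $\|(x'',t)\|\le2R$ and supported in $\|(x'',t)\|\le3R$. By (2.2), for large $R$ the corresponding solution $v$ is still $\gtrsim s^{\pi/\vartheta}$ at the points $(0,x'',1,t)$ with $\|(x'',t)\|<R$.

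Hence $\|Nv\|_p^p\gtrsim s^{p\pi/\vartheta}R^n$, while the data satisfy $\|f\|_p^p\lesssim sR^n$. Letting $s\to0$, solvability forces
$$p\ge\frac\vartheta\pi=1+\frac2\pi\arctan\eta.$$

The volume-preserving change of variable $x_n\mapsto x_n+\eta|x_1|$ turns this example into one in a half-space. The new matrix is $I+O(\eta)$ and is constant on each side of $\{x_1=0\}$. Now $\kappa=0$ and $\alpha(z,r)\lesssim\eta1_{\{r>|Z_1|\}}$, and the same exponents fail. ∎
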